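\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
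Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Triangular cacti and the equivariant Kazhdan--Lusztig\\[3pt] polynomials of braid matroids}

\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Each Kazhdan--Lusztig coefficient of the braid matroid $B_n$ is a representation of the symmetric group $S_n$. Gedeon, Proudfoot, and Young posed the problem of determining these representations, and Ferroni and Larson found their restrictions to $S_{n-1}$. We determine them as representations of $S_n$, for all $n$ and in all degrees, by a closed formula in terms of series-parallel networks. We do the same for the $Z$-polynomial. We then deduce a product formula for the character of the inverse Kazhdan--Lusztig polynomial and explicit descriptions of the leading Kazhdan--Lusztig coefficients. For even $n\geq 8$, the leading coefficient is not a permutation representation. All of the proofs rest on the fact that the simple networks of largest nullity correspond to rooted triangular cacti.
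\end{quote}}

\noindent\emph{AMS Classification 2020:} 05B35, 05E05, 05E18, 05A15

\section{Introduction}

Suppose that a finite group $W$ acts on a loopless matroid $M$. The {\bf equivariant Kazhdan--Lusztig polynomial} $P_M^W(t)$, introduced in \cite{GPY}, has virtual representations of $W$ as its coefficients, and it is characterized by three conditions \cite[Appendix A]{BHMPW}. It is the trivial representation if $\rk M=0$; its degree is less than $\frac12\rk M$ if $\rk M>0$; and the {\bf equivariant $Z$-polynomial}
$$Z_M^W(t):=\sum_{[F]}t^{\rk F}\Ind_{W_F}^W P_{M/F}^{W_F}(t)$$
satisfies $t^{\rk M}Z_M^W(t^{-1})=Z_M^W(t)$. The sum runs over the orbits of flats, and $W_F$ is the stabilizer of $F$. These polynomials depend only on the action on the lattice of flats, they are compatible with pullback along group homomorphisms, and their coefficients are honest representations \cite{GPY,BHMPW}.

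The {\bf braid matroid} $B_n$ is the matroid of the complete graph on $[n]=\{1,\ldots,n\}$. We write $P_n(t)$ and $Z_n(t)$ for its $S_n$-equivariant polynomials. The coefficients of $P_n(t)$ are the intersection cohomology groups of the reciprocal plane of the braid arrangement. Gedeon, Proudfoot, and Young computed the linear coefficient and the cases $n\leq 9$ \cite{GPY}, and they stated the determination of these representations as an open problem \cite[Section 4]{Survey}. Restrictions on the irreducible constituents were obtained in \cite{PY,Tosteson}. The strongest result so far is due to Ferroni and Larson.

\begin{theorem}{\em\cite[Theorem 1.2]{FL}}\label{FL}
Restricted to $S_{n-1}$, the coefficient of $t^i$ in $Z_n(t)$ is the permutation representation on the quasi series-parallel matroids of rank $n-1-i$ on $[n-1]$. The coefficient of $t^i$ in $P_n(t)$ restricts to the permutation representation on those that are simple.
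\end{theorem}

This theorem gives the character only at permutations that have a fixed point. Ferroni and Larson recently generalized it to the Dowling geometries of nontrivial groups, with their full automorphism groups, and remarked that their description does not seem to extend to the full symmetry group of the braid matroid \cite{FL2}. In this paper we treat that remaining case.

A {\bf network} on a nonempty finite set $E$ is defined recursively. If $|E|=1$, there is one network, called an {\bf edge}. If $|E|>1$, a network has a type, {\bf series} or {\bf parallel}, and consists of an unordered collection of $k\geq 2$ networks on the blocks of a partition of $E$. These are its {\bf components}, and none of them may have the same type as the network itself. The {\bf nullity} $\nu$ of an edge is $0$. The nullity of any other network is the sum of the nullities of its components, plus $k-1$ if the type is parallel. A network is {\bf simple} if no parallel network occurring in it has two components that are edges. These are the classical two-terminal series-parallel networks, and $\nu$ is the cycle rank of the underlying graph.

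Let $\ch$ denote the Frobenius characteristic, and let $f[g]$ denote plethysm. Define $\cA$ to be the sum, over all $n\geq1$ and $i\geq 0$, of $t^i$ times the Frobenius characteristic of the permutation representation of $S_n$ on networks on $[n]$ of nullity $i$. Define $\cN$ in the same way using simple networks. Our main result is the following.

\begin{theorem}\label{main}
We have
$$\sum_{n\geq 1}\ch P_n(t)=\sum_{k\geq 0}(-t)^k\,\cN\cdot e_k\big[h_2[\cN]\big]
\qquad\text{and}\qquad
\sum_{n\geq 1}\ch Z_n(t)=\sum_{k\geq 0}(-t)^k\,\cA\cdot e_k\big[h_2[\cA]\big].$$
\end{theorem}

\begin{remark}\label{systems}
Theorem \ref{main} expresses every character value as a signed count. A {\bf system} on $[n]$ consists of one network and a set of $k\geq0$ unordered pairs of networks, such that the $2k+1$ underlying sets partition $[n]$. Its weight is $k$ plus the total nullity. The trace of $\sigma\in S_n$ on the coefficient of $t^i$ in $Z_n(t)$ is then
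$$\sum(-1)^{\text{number of orbits of $\sigma$ on the set of pairs}},$$
where the sum runs over the systems of weight $i$ that are fixed by $\sigma$. For $P_n(t)$, one uses only systems of simple networks. For example, when $n=4$ and $i=1$, there are $19$ such systems with no pair and $18$ with one pair, and the linear coefficient of $\ch P_4(t)$ is
$$\big(h_1^2h_2+h_2[h_2]+h_1h_3\big)-\big(h_1^2h_2+h_2^2\big)=h_4.$$
\end{remark}

The {\bf equivariant inverse Kazhdan--Lusztig polynomial} $Q_M^W(t)$ is trivial in rank $0$, and in positive rank it is determined by
\begin{equation}\label{defQ}
\sum_{[F]}(-1)^{\rk M/F}\Ind_{W_F}^W\Big(P_{M|_F}^{W_F}(t)\otimes Q_{M/F}^{W_F}(t)\Big)=0;
\end{equation}
see \cite{GX,Pro}. We write $Q_n(t)$ for $Q_{B_n}^{S_n}(t)$. Given $\sigma\in S_n$, let $m_k$ be its number of $k$-cycles and let $f_k=\sum_{d\mid k}dm_d$ be the number of fixed points of $\sigma^k$. We set $f_{k/2}=0$ when $k$ is odd. Let $M_k(t):=\frac1k\sum_{d\mid k}\mu(d)t^{k/d}$. Like the character of the Orlik--Solomon algebra \cite{Lehrer}, the character of $Q_n(t)$ factors over the cycle lengths.

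\begin{theorem}\label{inverse}
For any $n\geq 1$ and $\sigma\in S_n$, the polynomial $(-1)^{n-1}\,t\,\tr\big(\sigma,Q_n(t)\big)$ is equal to
$$\prod_{k=1}^n m_k!\,[y^{m_k}]\;(1+ty)^{\delta_{k,1}}(1+ky)^{M_k(t)}(1-k^2t^ky^2)
\exp\Big(\tfrac12kf_kt^ky^2+\big(f_{k/2}t^{k/2}-t^k\big)y\Big).$$
\end{theorem}

For $n\geq 2$, let $T_n$ be the leading coefficient of $P_n(t)$, that is, the coefficient of $t^{\lfloor n/2\rfloor-1}$. Its dimension was computed by Ferroni and Larson for even $n$, and by Gao, Proudfoot, Yang, and Zhang for odd $n$.

\begin{theorem}{\em\cite[Corollary 2.12]{FL}, \cite[Theorem 1.3]{GPYZ}}\label{dims}
For $m\geq 3$, we have
$$\dim T_{2m}=(2m-1)^{m-2}(2m-3)!!\qquad\text{and}\qquad
\dim T_{2m}-\dim T_{2m-1}=\frac{(m-1)^{m-5}(2m-1)!}{3\,(m-3)!}.$$
\end{theorem}

The first of these numbers counts {\bf triangular cacti} on $2m-1$ vertices: connected graphs in which each edge lies on exactly one cycle, and that cycle is a triangle. Let $C$ be the sum over $n\geq1$ of the Frobenius characteristics of the permutation representations on triangular cacti on $[n]$. Define $R$ likewise, using cacti with a distinguished root vertex. The next theorem refines Theorem \ref{dims} to all permutations.

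\begin{theorem}\label{leading}
Let $n\geq 2$ and $\sigma\in S_n$.
\begin{enumerate}
\item[{\em(1)}] If $n$ and $m_1$ are both even, then, with the convention $(-1)!!=1$,
$$\tr(\sigma,T_n)=(m_1-1)!!\,(m_1-1)^{m_1/2-3}\prod_{k=2}^n c_k.$$
Here $c_k:=m_k!\,[y^{m_k}]\,(1-k^2y^2)\exp\big(\frac12k(f_k-1)y^2+b_ky\big)$, where $b_k=f_{k/2}-1$ for even $k$ and $b_k=0$ for odd $k$.
\item[{\em(2)}] If $n$ is even and $m_1$ is odd, then $\tr(\sigma,T_n)=0$ unless $\sigma$ has cycle type $(3\lambda_1,\ldots,3\lambda_\ell,1)$. In that case the trace is $3^{\ell-1}$ times the number of rooted triangular cacti fixed by a permutation of cycle type $\lambda$.
\item[{\em(3)}] If $n$ is odd, then $\ch T_n$ is the degree $n$ part of
$$C-p_1\cdot\big(s_{22}-e_2[s_{21}]\big)[R].$$
In particular, if $m_1=0$, then $\tr(\sigma,T_n)$ is the number of triangular cacti on $[n]$ fixed by $\sigma$.
\end{enumerate}
\end{theorem}

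\begin{corollary}\label{notperm}
If $n\geq 8$ is even, then $T_n$ is not a permutation representation of $S_n$.
\end{corollary}

\begin{remark}
By Corollary \ref{notperm}, there is no action of $S_n$ on simple quasi series-parallel matroids that extends Theorem \ref{FL} for these $n$. The bound is sharp: Theorem \ref{leading} shows that $T_2$ and $T_4$ are trivial and that $T_6$ is the permutation representation on perfect matchings. Part (3) also gives a meaning to the difference in Theorem \ref{dims}, whose role was left unexplained in \cite[Remark 1.4]{GPYZ}. It is the dimension of a virtual representation induced from $S_{2m-2}$.
\end{remark}

Our method grows out of \cite{GPYZ}, where the leading coefficients are reached by building extremal series-parallel matroids from triangle extensions, counting the resulting cacti, and comparing the Kazhdan--Lusztig polynomial with its inverse. We show that the cacti control every coefficient. Networks carry an action of $S_n$, and they have the duality and simplification properties that drive the proof of Theorem \ref{FL}. However, simple networks just miss the required degree bound. The ones that violate it are exactly the iterated triangle extensions of an edge, and a single plethystic inversion removes them. Section \ref{sec-networks} establishes these facts about networks, and Section \ref{sec-main} derives Theorem \ref{main} from them. Theorem \ref{inverse} is proved in Section \ref{sec-inverse} by an equivariant enumeration of cacti. It is the starting point for the proofs of Theorem \ref{leading} and Corollary \ref{notperm} in Section \ref{sec-leading}.

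\section{Simple networks and rooted triangular cacti}\label{sec-networks}

In this section we translate the structure of networks into identities of symmetric functions. We begin by fixing conventions, for which we refer to \cite[Chapter I]{Mac} and \cite{BLL}.

We work in $\mathbb{Q}[t,t^{-1}][[p_1,p_2,\ldots]]$, where $p_k$ has degree $k$ and $t$ has degree $0$. If $g$ has no term of degree $0$, then $p_k[g]$ is obtained from $g$ by the substitutions $t\mapsto t^k$ and $p_j\mapsto p_{jk}$. The plethysm $f[g]$ is obtained from $f$ by substituting $p_k[g]$ for $p_k$, leaving $t$ unchanged. Plethysm is associative, and the series of the form $p_1+(\text{terms of degree at least }2)$ form a group with identity $p_1$. If $f$ and $g$ are the Frobenius characteristics of sequences of graded representations $V$ and $V'$, then the degree $n$ part of $f[g]$ is the Frobenius characteristic of
\begin{equation}\label{composition}
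\bigoplus_{\pi}V_\pi\otimes\bigotimes_{J\in\pi}V'_J,
\end{equation}
where $\pi$ runs over the set partitions of $[n]$. We put
$$\Exp(g):=\sum_{k\geq0}h_k[g]=\exp\Big(\sum_{k\geq1}\frac{p_k[g]}{k}\Big),
\qquad \Log(1+g):=\sum_{k\geq 1}\frac{\mu(k)}{k}\log\big(1+p_k[g]\big).$$
These operations are mutually inverse, $\Exp$ takes sums to products, and $\Exp(-g)=\sum_k(-1)^ke_k[g]$.

We call $f$ {\bf palindromic} if its degree $n$ part satisfies $t^{n-1}f_n(t^{-1})=f_n(t)$ for every $n$. Let $\cU:=\sum_{n\geq1}t^{n-1}h_n$. The first lemma is the analogue for networks of the two observations behind Theorem \ref{FL}.

\begin{lemma}\label{duality}
The series $\cA$ is palindromic, and $\cA=\cN[\cU]$.
\end{lemma}

\begin{proof}
View a network on $[n]$ as a rooted tree with $n$ leaves. The sum of $k-1$ over all internal nodes, where $k$ is the number of components at the node, is $n-1$. The sum over the parallel nodes is $\nu$. Exchanging the two types is therefore an $S_n$-equivariant involution that replaces $\nu$ with $n-1-\nu$, which proves the first statement.

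Call two edges equivalent if they are equal or are components of the same parallel node, and collapse each equivalence class to a single edge. A parallel node all of whose components are edges then becomes an edge. Its parent, if any, has series type, so the resulting network is simple. This gives an equivariant bijection between networks on $[n]$ and pairs consisting of a partition $\pi$ of $[n]$ and a simple network on the set $\pi$. Collapsing lowers the nullity by $\sum_{J\in\pi}(|J|-1)$, and the second statement follows from \eqref{composition}.
\end{proof}

Let $\cR$ and $\cC$ be the versions of $R$ and $C$ in which a cactus with $j$ triangles is weighted by $t^j$. Removing the root of a rooted cactus, together with the edges of the triangles through it, leaves a set of unordered pairs of rooted cacti. Hence
\begin{equation}\label{R}
\cR=p_1\cdot\Exp\big(t\,h_2[\cR]\big),
\end{equation}
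and this equation determines $\cR$ degree by degree.

Define the {\bf excess} of a monomial $t^ip_\lambda$ to be $|\lambda|-2i$, and let $I_j$ be the space of series all of whose monomials have excess at least $j$. Excess is additive under multiplication, and $p_k[\,\cdot\,]$ multiplies it by $k$. A cactus with $j$ triangles has $2j+1$ vertices, so $\cR$ is homogeneous of excess $1$. The following proposition is a two-terminal form of the correspondence with cacti in \cite[Proposition 2.11]{FL}. Its proof uses the triangle extensions of \cite[Lemma 2.2]{GPYZ}.

\begin{proposition}\label{extremal}
We have $\cN\equiv\cR\pmod{I_2}$.
\end{proposition}

\begin{proof}
For a simple network with $n$ edges, put $\delta:=n-1-2\nu$. The network contributes to the part of $\cN$ of excess $\delta+1$. If its components have values $\delta_1,\ldots,\delta_k$, then
$$\delta=\sum_j\delta_j+(k-1)\ \text{ for series type},\qquad
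\delta=\sum_j\delta_j-(k-1)\ \text{ for parallel type}.$$
We show by induction that $\delta\geq0$. An edge has $\delta=0$. A simple series network has $\delta\geq1$, with equality if and only if it has two components and both have $\delta_j=0$. In a simple parallel network, at least $k-1$ components have series type. Thus $\delta\geq 0$, with equality if and only if one component is an edge and all of the others have $\delta_j=1$.

Call a simple network extremal if $\delta=0$. Extremal networks never have series type, so any two of them can be the components of a series network. It follows that an extremal network is the same thing as an edge together with a set, possibly empty, of unordered pairs of extremal networks. Each pair is joined in series and then placed in parallel with the edge, which adds $1$ to the total nullity. The series of extremal networks therefore satisfies \eqref{R}, and so it equals $\cR$.
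\end{proof}

We will also need the plethystic inverse of $\cN$. Set
$$L:=\Log(1+p_1)-p_1\qquad\text{and}\qquad \Psi:=t^{-1}\big((1+tp_1)\Exp(tL)-1\big).$$
The next lemma is an equivariant version, for simple networks, of a standard functional equation; compare \cite[Proposition 2.3]{FL}.

\begin{lemma}\label{Ninverse}
We have $\Psi[\cN]=p_1$.
\end{lemma}

\begin{proof}
Let $\cS$ be the contribution to $\cN$ of the networks of series type. Taking series components identifies simple networks with nonempty sets of simple networks not of series type, where a set with one member stands for that member. Hence $1+\cN=\Exp(\cN-\cS)$, that is, $\cS=-L[\cN]$.

Taking parallel components identifies simple networks with nonempty sets consisting of simple series networks and at most one edge. A set with $k$ members adds $k-1$ to the nullity. Hence $1+t\cN=(1+tp_1)\Exp(t\cS)$. Multiplying by $\Exp(-t\cS)=\Exp(tL[\cN])$ gives the result.
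\end{proof}

Finally, we relate rooted and unrooted cacti by the usual dissymmetry argument \cite[Chapter 4]{BLL}.

\begin{lemma}\label{unrooted}
We have $\cC=\cR-t\,s_{21}[\cR]$.
\end{lemma}

\begin{proof}
The incidence graph between the vertices and the triangles of a cactus is a tree. An automorphism of the cactus preserves the bipartition of this tree, so its fixed nodes span a nonempty subtree. The number of fixed vertices, plus the number of fixed triangles, minus the number of fixed incident pairs, is therefore $1$. Summing over all fixed cacti gives $\cC=\cR+t\,h_3[\cR]-t\,\cR\, h_2[\cR]$, and $h_1h_2=h_3+s_{21}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Put $\cP:=\sum_{n\geq1}\ch P_n(t)$ and $\cZ:=\sum_{n\geq 1}\ch Z_n(t)$. The flats of $B_n$ are the set partitions $\pi$ of $[n]$. The flat $\pi$ has rank $\sum_{J\in\pi}(|J|-1)$, and its contraction simplifies to the braid matroid on the set $\pi$. By \eqref{composition}, the definition of the $Z$-polynomial becomes
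\begin{equation}\label{ZP}
\cZ=\cP[\cU].
\end{equation}
The degree bound on $P_n(t)$ says precisely that $\cP\equiv p_1\pmod{I_2}$. This leads to the following recognition criterion.

\begin{lemma}\label{unique}
If $f\equiv p_1\pmod{I_2}$ and $f[\cU]$ is palindromic, then $f=\cP$.
\end{lemma}

\begin{proof}
Suppose that $f\neq\cP$, and let $g$ be the nonzero part of $f-\cP$ of lowest degree, say $n$. Then $g$ is also the degree $n$ part of the palindromic series $f[\cU]-\cZ$. Since $g\in I_2$, all exponents of $t$ in $g$ are less than $(n-1)/2$. This contradicts $t^{n-1}g(t^{-1})=g(t)$.
\end{proof}

Define
$$\Phi:=p_1\cdot\Exp(-t\,h_2)=\sum_{k\geq0}(-t)^kp_1\,e_k[h_2].$$
Equation \eqref{R} says that $\Phi[\cR]=p_1$, so $\Phi$ is the plethystic inverse of the series of rooted cacti. Applying $\Phi$ preserves duality, as we now check.

\begin{lemma}\label{Phi}
If $g$ is palindromic and has no term of degree $0$, then $\Phi[g]$ is palindromic.
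\end{lemma}

\begin{proof}
Let $\iota$ be the ring automorphism given by $t\mapsto t^{-1}$ and $p_k\mapsto t^kp_k$. A series $g$ is palindromic if and only if $\iota(g)=tg$. The map $\iota$ commutes with each $p_k[\,\cdot\,]$, and hence with $h_2[\,\cdot\,]$ and $\Exp$. Thus
$$\iota\big(t\,h_2[g]\big)=t^{-1}h_2[tg]=t\,h_2[g],$$
and so $\iota(\Phi[g])=tg\cdot\Exp(-t\,h_2[g])=t\,\Phi[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
The theorem asserts that $\cP=\Phi[\cN]$ and $\cZ=\Phi[\cA]$. By Proposition \ref{extremal}, we have $\cN^2\equiv\cR^2$ and $p_2[\cN]\equiv p_2[\cR]$ modulo $I_3$. Since $t$ has excess $-2$, it follows that
$$t\,h_2[\cN]\equiv t\,h_2[\cR]\pmod{I_1},$$
and both sides lie in $I_0$. The same two statements then hold after applying $g\mapsto\Exp(-g)$. Multiplying by $\cN\equiv\cR\pmod{I_2}$, we obtain
$$\Phi[\cN]\equiv\Phi[\cR]=p_1\pmod{I_2}.$$
Next, Lemma \ref{duality} gives $\big(\Phi[\cN]\big)[\cU]=\Phi[\cA]$, and this series is palindromic by Lemmas \ref{duality} and \ref{Phi}. Lemma \ref{unique} now shows that $\cP=\Phi[\cN]$, and \eqref{ZP} shows that $\cZ=\Phi[\cA]$.
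\end{proof}

To obtain the formula in Remark \ref{systems}, note that $e_k$ weights a fixed system by the sign of the induced permutation of its $k$ pairs. That sign times $(-1)^k$ is $-1$ raised to the number of orbits.

\begin{remark}
Theorem \ref{main} can be written without signs as $\cN=\cR[\cP]$. In particular, the coefficient of $t^i$ in $P_n(t)$ is isomorphic to a summand of the permutation representation on simple networks on $[n]$ of nullity $i$. In this form, the theorem is an equivariant instance of a principle used by Braden and Vysogorets \cite{BV}: a self-dual element satisfying a weak degree bound expands in the Kazhdan--Lusztig basis, and its borderline terms are the multiplicities. Our results determine the isomorphism classes of the representations. We do not construct a canonical embedding, and we do not give a cancellation-free rule for the Schur expansion.
\end{remark}

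\section{Proof of Theorem \ref{inverse}}\label{sec-inverse}

Put $\cQ:=\sum_{n\geq1}(-1)^{n-1}\ch Q_n(t)$. We first express $\cQ$ in terms of $\cR$, and then extract its coefficients. For a finite set $J$, let $P_J$ and $Z_J$ denote the equivariant polynomials of the braid matroid $B_J$, regarded as graded representations of the symmetric group of $J$.

\begin{lemma}\label{product}
Let $\pi$ be a partition of a finite set $K$, with stabilizer $W$. Then $P^W_{B_K|_\pi}(t)=\bigotimes_{J\in\pi}P_J$, where $W$ also permutes the tensor factors.
\end{lemma}

\begin{proof}
We use induction on the rank $r=|K|-|\pi|$, the case $r=0$ being clear. The flats of $B_K|_\pi$ are the refinements $\rho$ of $\pi$. The contraction at $\rho$ simplifies to a restriction of $B_\rho$, which has smaller rank unless $\rho$ is the minimal flat. We also have
$$\bigotimes_{J\in\pi}Z_J=\bigoplus_{\rho\leq\pi}t^{\rk\rho}\bigotimes_{J\in\pi}P_{\rho|_J}.$$
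By induction, the difference $D$ between the two sides of the lemma is therefore equal to $Z^W_{B_K|_\pi}(t)-\bigotimes_J Z_J$. The trace of $w\in W$ on $\bigotimes_JZ_J$ is a product over the cycles of $w$ on $\pi$, in which a cycle of length $\ell$ through $J$ contributes $\tr(w^\ell,Z_J(t^\ell))$. Hence $t^rD(t^{-1})=D(t)$. Both sides of the lemma have degree less than $r/2$, so $D=0$.
\end{proof}

\begin{proposition}\label{Qformula}
We have $\cQ[\cP]=p_1$ and $1+t\cQ=(1+t\cR)\Exp\big(tL[\cR]\big)$.
\end{proposition}

\begin{proof}
By Lemma \ref{product} and \eqref{composition}, the first identity is Equation \eqref{defQ} for all braid matroids at once. Thus $\cQ$ is the plethystic inverse of $\cP=\Phi[\cN]$. The inverse of $\Phi$ is $\cR$, and the inverse of $\cN$ is $\Psi$ by Lemma \ref{Ninverse}. Therefore $\cQ=\Psi[\cR]$.
\end{proof}

For a series $f$ and a permutation $\sigma$, let $f(\sigma)$ be the coefficient of $\prod_kp_k^{m_k}$ in $f$, multiplied by $\prod_kk^{m_k}m_k!$. If $f$ is a Frobenius characteristic, this is the trace of $\sigma$. The following lemma does for all permutations the work that Husimi's formula and Abel's identity do for the identity permutation in \cite{GPYZ}.

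\begin{lemma}\label{lagrange}
Let $F=\prod_{k\geq1}F_k(p_k)$, where $F_k\in\mathbb{Q}[t,t^{-1}][[y]]$ and $F_k(0)=1$ for $k\geq2$. For $n\geq 1$ and $\sigma\in S_n$, we have
$$F[\cR](\sigma)=\prod_{k=1}^nm_k!\,[y^{m_k}]\;F_k(ky)\,(1-k^2t^ky^2)\exp\Big(\tfrac12kf_kt^ky^2+f_{k/2}t^{k/2}y\Big).$$
\end{lemma}

\begin{proof}
Write $\cR_k:=p_k[\cR]$. Applying $p_k[\,\cdot\,]$ to \eqref{R} gives $\cR_k=p_k\,\varphi_k(\cR_1,\cR_2,\ldots)$, where
$$\varphi_k(y_1,y_2,\ldots):=\exp\Big(\sum_{j\geq1}\frac{t^{jk}\,(y_{jk}^2+y_{2jk})}{2j}\Big).$$
We may set $p_k=0$ for $k>n$. Then $\cR_k=0$ for $k>n$, and we also set $y_k=0$ for $k>n$. By the Lagrange--Good inversion formula \cite{Gessel}, the coefficient of $\prod p_k^{m_k}$ in $F[\cR]$ equals the coefficient of $\prod y_k^{m_k}$ in
$$\prod_kF_k(y_k)\cdot\prod_k\varphi_k^{m_k}\cdot\det\Big(\delta_{k,l}-y_l\frac{\partial\log\varphi_k}{\partial y_l}\Big)_{1\leq k,l\leq n}.$$
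Since $\varphi_k$ involves $y_l$ only when $k\mid l$, the matrix is triangular, and its diagonal entries are $1-t^ky_k^2$. Moreover,
$$\sum_km_k\log\varphi_k=\sum_l\frac{f_l\,t^l}{2l}\,(y_l^2+y_{2l})
=\sum_k\Big(\frac{f_kt^k}{2k}\,y_k^2+\frac{f_{k/2}t^{k/2}}{k}\,y_k\Big).$$
The whole expression is thus a product of series in one variable each. The factor $k^{m_k}$ is absorbed by the substitution $y_k=ky$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}.]
Expanding the definitions of $\Exp$ and $\Log$, we find that
$$(1+tp_1)\Exp(tL)=(1+tp_1)\prod_{k\geq1}(1+p_k)^{M_k(t)}\exp\big(-t^kp_k/k\big).$$
Call this series $F$. Proposition \ref{Qformula} gives $t\,\cQ(\sigma)=F[\cR](\sigma)$, and Lemma \ref{lagrange} evaluates the right-hand side as the stated product.
\end{proof}

\section{Proofs of Theorem \ref{leading} and Corollary \ref{notperm}}\label{sec-leading}

Write $f^{(j)}$ for the part of a series $f$ of excess $j$. The representations $T_n$ with $n$ even make up $\cP^{(2)}$, and those with $n$ odd make up $\cP^{(3)}$. We will read off the corresponding parts of $\cQ$ from Proposition \ref{Qformula} and then pass to $\cP$. The passage is an equivariant form of \cite[Theorem 4.1]{Vecchi} and \cite[Lemma 4.1]{GPYZ}.

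\begin{lemma}\label{PQ}
We have $\cP^{(2)}=-\cQ^{(2)}$ and $\cP^{(3)}=-\cQ^{(3)}+\cP^{(2)}\cdot\partial\cP^{(2)}/\partial p_1$.
\end{lemma}

\begin{proof}
Since $\cP\equiv p_1\pmod{I_2}$, we have $p_k[\cP]\equiv p_k\pmod{I_{2k}}$. Thus $f[\cP]\equiv f\pmod{I_{j+1}}$ for $f\in I_j$, and solving $\cQ[\cP]=p_1$ degree by degree shows that $\cQ\equiv p_1\pmod{I_2}$.

Replacing a factor $p_k$ in a monomial by a term of $p_k[\cP]-p_k$ raises the excess by at least $k$. It raises the excess by exactly $1$ only when $k=1$ and the term comes from $\cP^{(2)}$. The parts of excess $2$ and $3$ in $\cQ[\cP]=p_1$ are therefore
$$\cP^{(2)}+\cQ^{(2)}=0\qquad\text{and}\qquad
\cP^{(3)}+\cQ^{(3)}+\cP^{(2)}\cdot\frac{\partial\cQ^{(2)}}{\partial p_1}=0.\qedhere$$
\end{proof}

Put $Y:=\Exp(-t\,h_2[\cR])$ and $s:=s_{21}[\cR]=(\cR^3-\cR_3)/3$. By \eqref{R}, we have $Y\cR=p_1$.

\begin{proposition}\label{top}
We have
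$$\cP^{(2)}=\frac{1-Y}{t}-t\,p_1s\qquad\text{and}\qquad
\cP^{(3)}=\frac{\cC-p_1}{t}-t\,p_1\,s_{22}[\cR]+t^2p_1\,e_2[s].$$
\end{proposition}

\begin{proof}
The terms of $L$ of degree at most $4$ are $-h_2+s_{21}-\ell_4$, where $\ell_4:=(p_1^4-p_2^2)/4$. Plethysm with $\cR$ preserves excess, so Proposition \ref{Qformula} gives
$$1+t\cQ\equiv(Y+tp_1)\big(1+ts+t^2h_2[s]-t\,\ell_4[\cR]\big)\pmod{I_2}.$$
Here $Y$, $tp_1$, and $ts$ have excess $0$, $-1$, and $1$, respectively, and the last two terms in the second factor have excess $2$. Taking the parts of excess $0$ and $1$, we obtain
$$\cQ^{(2)}=\frac{Y-1}{t}+t\,p_1s\qquad\text{and}\qquad
\cQ^{(3)}=Ys+t^2p_1h_2[s]-t\,p_1\ell_4[\cR].$$
The formula for $\cP^{(2)}$ now follows from Lemma \ref{PQ}.

For $k\geq2$, the series $\cR_k$ does not involve $p_1$. Logarithmic differentiation of \eqref{R} therefore gives $p_1\,\partial\cR/\partial p_1=\cR/(1-t\cR^2)$. It follows that
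$$\frac{\partial Y}{\partial p_1}=\frac{-t\cR}{1-t\cR^2}\qquad\text{and}\qquad
\frac{\partial(p_1s)}{\partial p_1}=s+\frac{\cR^3}{1-t\cR^2}.$$
Hence $\partial\cP^{(2)}/\partial p_1=\cR-ts$, which equals $\cC$ by Lemma \ref{unrooted}. Using Lemma \ref{PQ} and $Y\cR=p_1$, we compute
\begin{align*}
\cP^{(3)}&=\Big(\frac{1-Y}{t}-t\,p_1s\Big)(\cR-ts)-Ys-t^2p_1h_2[s]+t\,p_1\ell_4[\cR]\\
&=\frac{\cR-ts-p_1}{t}-t\,p_1\big(\cR s-\ell_4[\cR]\big)+t^2p_1\big(s^2-h_2[s]\big).
\end{align*}
It remains to note that $p_1s_{21}-\ell_4=(p_1^4-4p_1p_3+3p_2^2)/12=s_{22}$ and that $s^2-h_2[s]=e_2[s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leading}.]
Set $t=1$ in Proposition \ref{top}. The formula for $\cP^{(3)}$ then gives part (3), because a multiple of $p_1$ vanishes on every permutation without fixed points.

Now let $n$ be even. Since $p_1=YR$, the formula for $\cP^{(2)}$ becomes
$$1-F[R]+\tfrac13\,p_1\cdot p_3[R],\qquad\text{where}\quad
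F:=\Big(1+\frac{p_1^4}{3}\Big)\prod_{k\geq1}e^{-p_k^2/(2k)}\prod_{k\text{ even}}e^{-p_k/k}.$$
By Lemma \ref{lagrange}, we have $F[R](\sigma)=c_1\prod_{k=2}^nc_k$, with $c_k$ as in the theorem for $k\geq2$ and
$$c_1:=m_1!\,[y^{m_1}]\,\big(1+\tfrac13y^4\big)(1-y^2)\,e^{(m_1-1)y^2/2}.$$
If $m_1$ is odd, then $c_1=0$. If $m_1=2j$, put $a:=2j-1$. Then
$$c_1=a!!\;a^{j-3}\Big(a^3-(a+1)a^2+\tfrac13(a+1)(a-1)a-\tfrac13(a+1)(a-1)(a-3)\Big)=-a!!\;a^{j-3}.$$

The series $p_3[R]$ involves only the power sums $p_{3k}$. The term $\frac13p_1\cdot p_3[R]$ therefore contributes only when $\sigma$ has cycle type $(3\lambda_1,\ldots,3\lambda_\ell,1)$. Tripling all cycle lengths multiplies $\prod_kk^{m_k}m_k!$ by $3^\ell$, so the contribution is $3^{\ell-1}$ times the value of $R$ on a permutation of cycle type $\lambda$. This proves parts (1) and (2).
\end{proof}

\begin{remark}
Theorem \ref{leading} recovers Theorem \ref{dims}. The first formula is part (1) at the identity. For the second, set $p_1=x$ and $p_k=0$ for $k\geq2$, so that $R=xe^{R^2/2}$. Lagrange inversion gives $[x^N]R^k=\frac kN\,(N/2)^j/j!$ for $N=k+2j$. By part (3), the difference $\dim T_{2m}-\dim T_{2m-1}$ is
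$$(2m-1)!\,[x^{2m-2}]\Big(\frac{R^4}{12}-\frac{R^6}{18}\Big)
=(2m-1)!\cdot\frac{(m-1)^{m-5}\big((m-1)-(m-3)\big)}{6\,(m-3)!},$$
in agreement with \cite{GPYZ}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{notperm}.]
Let $\sigma$ have cycle type $(n-2,2)$ if $4\mid n$, and cycle type $(n-4,4)$ otherwise. Since $n\geq8$, the two cycle lengths are distinct. For each of these lengths $k$, the permutation $\sigma^{k/2}$ has no fixed point, so $c_k=b_k=-1$. Every other $c_k$ with $k\geq 2$ equals $1$. As $m_1=0$, Theorem \ref{leading}(1) gives $\tr(\sigma,T_n)=(-1)^{-3}(-1)^2=-1$. The character of a permutation representation takes no negative values.
\end{proof}

\end{document}
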